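\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tN}{\tilde N}
\newcommand{\tM}{\tilde M}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Source identities of all orders]{Source identities of all orders and integrability of the deformed van Diejen model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an infinite family of commuting difference operators whose first member is the deformed elliptic van Diejen operator. The numbers $N,\tN$ of the two kinds of particles and the nine couplings are free, and generically the first $N+\tN$ operators are algebraically independent. We prove that Atai's source identity holds for every member of the family, with the same kernel function and the same balancing condition. In the rational, trigonometric and hyperbolic cases it holds, up to a scalar series, without a balancing condition.
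\end{abstract}

\maketitle

\section{Introduction and main results}

Kernel functions, that is, functions on which two Hamiltonians act in the same way, are among the few exact tools for elliptic models of Calogero--Moser--Sutherland type. The kernel identities of a class of models can often be collected in one \emph{source identity}, which also produces deformed models in the sense of \cite{CFV98,SV09}. For the relativistic $BC$ model of van Diejen \cite{vD94} this identity is due to Atai \cite[Theorem~1.1]{Ata}. It concerns a single operator. We extend it to a whole commuting family, which we first have to construct.

Let $\Omega=\Z+\Z\tau$ with $\Im\tau>0$, and let $[x]$ be the multiple of $\vartheta_1(\pi x|\tau)$ with derivative $1$ at $0$. For $\omega=j+k\tau\in\Omega$,
\begin{equation}\label{qp}
[x+\omega]=\epsilon_\omega\e^{\xi_\omega(x+\omega/2)}[x],\qquad \xi_\omega=-2\pi\ii k,
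\end{equation}
where $\epsilon_\omega=1$ if $\omega\in2\Omega$ and $\epsilon_\omega=-1$ otherwise. We put $(\omega_0,\dots,\omega_3)=(0,1,\tau,-1-\tau)$ and $\xi_r=\xi_{\omega_r}$. A sign $\pm$ inside a factor denotes the product over both signs. The parameters are two steps $\kappa,\delta\in\C^*$ and $g\in\C^8$. We write
\[
\eta=-\kappa-\delta,\quad |g|=\sum_{s=1}^8g_s,\quad \sigma=\frac{|g|}2-\eta,\quad g_s^\vee=\frac\eta2-g_s,\quad B(w)=\prod_{s=1}^8[w+g_s].
\]
Let $T_j$ shift $x_j$ by $\kappa$ ($1\le j\le N$) and let $\tilde T_k$ shift $\tx_k$ by $\delta$ ($1\le k\le\tN$). The deformed van Diejen operator is
\begin{equation}\label{A}
A=\sum_{\varepsilon=\pm1}\Bigl([\delta]\sum_{j}A_j(\varepsilon x_j)T_j^{\varepsilon}+[\kappa]\sum_{k}\tilde A_k(\varepsilon\tx_k)\tilde T_k^{\varepsilon}\Bigr)+A^0,
\end{equation}
where
\[
A_j(u)=\frac{B(u+\kappa/2)}{[2u][2u+\kappa]}\prod_{j'\ne j}\frac{[u\pm x_{j'}-\delta]}{[u\pm x_{j'}]}\prod_k\frac{[u\pm\tx_k+\eta/2]}{[u\pm\tx_k+(\kappa-\delta)/2]},
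\]
$\tilde A_k$ is obtained by interchanging $(x,\kappa)$ with $(\tx,\delta)$, and
\begin{multline*}
A^0=-\frac1{2[\eta]}\sum_{r=0}^3\e^{-\xi_r(\omega_r+|g|/2-N\delta-\tN\kappa)}B(\tfrac{\omega_r}2)\\
\cdot\prod_j\frac{[\frac{\omega_r-\kappa}2\pm x_j-\delta]}{[\frac{\omega_r-\kappa}2\pm x_j]}\prod_k\frac{[\frac{\omega_r-\delta}2\pm\tx_k-\kappa]}{[\frac{\omega_r-\delta}2\pm\tx_k]}.
\end{multline*}
Up to normalization this is the operator $A_{N,\tN}$ of \cite[Section~4]{Ata}. In the notation used there, $\kappa=-\ii\beta$, $\delta=\ii\lambda\beta$, and our $g_s$ is $\ii\beta(\frac12-g_{s-1})$.

For $\tN=0$, integrability was proved by Komori and Hikami \cite{KH97,KH98}, and again by Rains \cite{Rai20}, who also constructed a Fourier transform for the underlying algebras. The first order kernel identities are in \cite{Rui09,KNS09}. In the trigonometric case, Feigin and Silantyev \cite{FS14} obtained a commuting family for the deformed operator, and Masuda \cite{Mas13} proved higher order kernel identities for the undeformed operators of \cite{vD95}. The elliptic identities of Komori, Masuda and Noumi \cite{KMN16} come from products of one-variable operators and correspond to $\eta=0$. In type $A$, integrability and higher order kernel identities for the deformed elliptic model were established by Halln\"as, Langmann, Noumi and Rosengren \cite{HLNR}. We know of no earlier result of either kind for the elliptic operator \eqref{A} with $N,\tN>0$. The difficulty particular to type $BC$ is to find the higher analogues of the term $A^0$. We shall define them by their residues.

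Put $[x]_k=[x][x+\delta]\cdots[x+(k-1)\delta]$. Let $L$ be even, $\alpha\in\C^L$ and $\mu\in\Z_{\ge0}^L$. Write $|\mu|=\sum_l\mu_l$, $\wt\alpha=\sum_l(\alpha_l-\kappa/2)$ and
\[
S(\alpha,\mu)=\{\alpha_l+(j-\tfrac12)\delta:\ 1\le l\le L,\ 1\le j\le\mu_l\}.
\]
For a vector $b$ of any length, define
\begin{align}
c_\mu(\alpha)&=\prod_{l<m}\frac{[\alpha_l-\alpha_m+(\mu_l-\mu_m)\delta]}{[\alpha_l-\alpha_m]}\frac{[\alpha_l+\alpha_m-\kappa]_{\mu_l+\mu_m}}{[\alpha_l+\alpha_m]_{\mu_l+\mu_m}}\cdot\frac{\prod_{w\in S(\alpha,\mu)}B(w)}{\prod_l[2\alpha_l]_{2\mu_l}},\notag\\
X_\mu(\alpha;b)&=\prod_{l,m}\frac{[\alpha_l+b_m]_{\mu_l}}{[\alpha_l-b_m+\delta]_{\mu_l}}=\prod_{w\in S(\alpha,\mu)}\prod_m\frac{[w+b_m-\delta/2]}{[w-b_m+\delta/2]},\notag\\
V_\mu(\alpha)&=c_\mu(\alpha)X_\mu(\alpha;\alpha).\label{V}
\end{align}
For $l\le m$, $i\ge1$ and $\omega\in\Omega$, let $D=D(l,m,i,\omega)$ be the hyperplane $\alpha_l+\alpha_m+i\delta=\omega$. We attach to it the multi-index $\nu=i(e_l+e_m)$ if $l<m$ and $\nu=ie_l$ if $l=m$, and the function
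\[
W_D(\alpha)=\e^{-|\nu|\xi_\omega(\wt\alpha+\sigma)}V_\nu(\alpha),
\]
which has a simple pole on $D$. We call the steps \emph{nonresonant} if $j\kappa+k\delta\notin\Omega$ for all integers $(j,k)\ne(0,0)$.

\begin{proposition}\label{propU}
For nonresonant steps and even $L\ge2$, there are unique meromorphic functions $U_0=1,U_1,U_2,\dots$ on $\C^L$ with the following properties, where $U_n=0$ for $n<0$.
\begin{itemize}
\item[(U1)] $U_n(\alpha+\omega e_l)=\e^{n\xi_\omega\eta}U_n(\alpha)$ for $\omega\in\Omega$.
\item[(U2)] $U_n$ has poles only on the hyperplanes $D$, and $U_n(\alpha)+W_D(\alpha)U_{n-|\nu|}(\alpha+\delta\nu)$ is holomorphic at generic points of $D$.
\end{itemize}
These functions are symmetric. They also satisfy
\begin{itemize}
\item[(U3)] $U_n(\alpha,t,\kappa-t)=U_n(\alpha)$,
\end{itemize}
which consistently defines constants $U_n(\emptyset)$ for $L=0$.
\end{proposition}
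\noindent(See Section~\ref{sec2} for the proof, and \eqref{rec} for a recursion that gives $U_n$ as a finite sum of products of theta functions.)

To each particle we assign two consecutive coordinates of a point $\alpha(x,\tx)\in\C^{2N+2\tN}$:
\begin{equation}\label{phys}
x_j\mapsto\bigl(x_j+\tfrac{\kappa-\delta}2,\,-x_j+\tfrac{\kappa-\delta}2\bigr),\qquad \tx_k\mapsto(\tx_k,-\tx_k).
\end{equation}
For $\rho\in\Z^{N+\tN}$ put $T^\rho=\prod_jT_j^{\rho_j}\prod_k\tilde T_k^{\rho_{N+k}}$, and define $\mu=\mu(\rho)$ by $\mu_{2a-1}=\max(\rho_a,0)$ and $\mu_{2a}=\max(-\rho_a,0)$. Our operators are
\begin{equation}\label{H}
H_n(x,\tx;g)=\sum_{\substack{\rho\in\{0,\pm1\}^N\times\Z^{\tN}\\ |\mu|\le n}}V_\mu(\alpha)\,U_{n-|\mu|}(\alpha+\delta\mu)\,T^\rho,\qquad \alpha=\alpha(x,\tx).
\end{equation}
Lemma~\ref{lemH} shows that $A=-[\delta]H_1$, and that the $H_n$ extend continuously to all steps with
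\begin{equation}\label{weak}
[k\delta][k\eta]\ne0\qquad(k\ge1).
\end{equation}

Let $G_h$ be a non-zero meromorphic solution of $G_h(x+h/2)=[x]G_h(x-h/2)$; see \cite[Section~2]{Ata}. Only this equation will be used. For $y\in\C^M$ and $\ty\in\C^{\tM}$, the kernel function of \cite{Ata}, with its ground state factors removed, is
\[
\Phi=\frac{\prod_{j,k}[x_j\pm\ty_k]\ \prod_{j,k}[\tx_j\pm y_k]}{\prod_{j,k}G_\kappa(\pm x_j\pm y_k-\delta/2)\ \prod_{j,k}G_\delta(\pm\tx_j\pm\ty_k-\kappa/2)}.
\]
The variables $x,\tx,y,\ty$ belong to the four masses $1,-1/\lambda,-1,1/\lambda$ of that paper.

\begin{theorem}\label{thmS}
Assume \eqref{weak}, and let $N,\tN,M,\tM\ge0$. Under the balancing condition
\begin{equation}\label{bal}
\sigma=(N-M)\delta+(\tN-\tM)\kappa
\end{equation}
we have, for every $n\ge1$,
\[
\bigl(H_n(x,\tx;g)-H_n(y,\ty;g^\vee)\bigr)\Phi=0.
\]
\end{theorem}
\noindent(This is proved in Section~\ref{secS}. The case $n=1$ is Atai's elliptic identity.)

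No balancing condition is needed for the next result.

\begin{theorem}\label{thmI}
Assume \eqref{weak}. For all $N,\tN\ge0$ and all $g\in\C^8$, the operators $H_n(x,\tx;g)$ commute with each other. If $(\kappa,\delta)$ lies outside a countable union of proper analytic subsets, then $H_1,\dots,H_{N+\tN}$ are algebraically independent.
\end{theorem}
\noindent(This is proved in Section~\ref{secI}.)

In the trigonometric case we take $[x]=\sin(\pi x)/\pi$, $\Omega=\Z$ and four couplings $g_s$. Since all quantities are complex, this includes the hyperbolic case. In the rational case we take $[x]=x$, $\Omega=\{0\}$ and two couplings. In both cases $\xi_\omega=0$. We write $U(z)=\sum_nz^nU_n$ and $H(z)=\sum_nz^nH_n$.

\begin{theorem}\label{thmD}
In the rational, trigonometric and hyperbolic cases, with nonresonant steps, there are symmetric functions $U_0=1,U_1,\dots$ that satisfy \emph{(U1)--(U3)} and are bounded at infinity in each variable, for generic values of the others. The series $U(z)$ is unique up to a scalar factor in $1+z\C[[z]]$. Theorem~\ref{thmI} holds for the operators \eqref{H}. For arbitrary couplings and particle numbers there is a series $C(z)\in1+z\C[[z]]$ such that
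\[
H(z;x,\tx;g)\Phi=C(z)H(z;y,\ty;g^\vee)\Phi .
\]
\end{theorem}
\noindent(This is proved in Section~\ref{secD}.)

The definition of $U_n$ was suggested by the $O(n)$ integrals for E-string elliptic genera \cite{KKLPV}, whose relation to the one-variable van Diejen operator is studied in \cite{CHKSW}, and by Zamolodchikov's recursion for conformal blocks \cite{Zam84}. Residue conditions are also central in \cite{Rai20}. The proofs below do not depend on these works.

Section~\ref{sec2} constructs the functions $U_n$. Section~\ref{sec3} proves a key transformation formula and then the three theorems. Section~\ref{sec4} lists special cases, and Section~\ref{sec5} says what remains open.

\section{On the coefficient functions}\label{sec2}

In Sections~\ref{sec2} and~\ref{sec3} the steps are nonresonant unless we say otherwise.

\subsection{Cancellation of poles}
From \eqref{V} we obtain
\begin{equation}\label{Vi}
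V_{ie_l}(\alpha)=\frac{\prod_{w\in S(\alpha,ie_l)}B(w)}{[\delta]_i[2\alpha_l+i\delta]_i}\prod_{k\ne l}\frac{[\alpha_l+\alpha_k-\kappa]_i}{[\alpha_l-\alpha_k]_i}.
\end{equation}
For $\gamma\in\C^{L'}$ with $L'$ even, put $\bar\gamma_m=-\gamma_m-\eta/2$ and $P_\mu(\alpha,\gamma)=V_\mu(\alpha)X_\mu(\alpha;\bar\gamma)$. Here
\begin{equation}\label{Xg}
X_\mu(\alpha;\bar\gamma)=\prod_{w\in S(\alpha,\mu)}\prod_m\frac{[w-\gamma_m+\kappa/2]}{[w+\gamma_m-\kappa/2]}.
\end{equation}
Write $\beta=\alpha+\delta\mu$. Then $c_{\mu+\nu}(\alpha)=c_\mu(\alpha)c_\nu(\beta)$ and $X_{\mu+\nu}(\alpha;b)=X_\mu(\alpha;b)X_\nu(\beta;b)$. Hence
\begin{equation}\label{coc}
P_{\mu+\nu}(\alpha,\gamma)=P_\mu(\alpha,\gamma)\,V_\nu(\beta)\,\frac{X_\nu(\beta;\alpha)X_\nu(\beta;\bar\gamma)}{X_\nu(\beta;\beta)}.
\end{equation}
Let $\cB$ be the hyperplane $\wt\gamma=\wt\alpha+\sigma$ in $\C^{L}\times\C^{L'}$.

\begin{lemma}\label{lemQ}
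On $\cB$ we have $P_\mu(\alpha+\omega e_l,\gamma+\omega e_m)=\e^{|\mu|\xi_\omega\eta}P_\mu(\alpha,\gamma)$ for $\omega\in\Omega$.
\end{lemma}

\begin{proof}
By \eqref{Vi} and \eqref{coc}, $P_{\mu+e_k}/P_\mu$ is the residue at $w=\beta_k+\delta/2$ of
\[
\frac{B(w)}{[\delta][2w][2w+\eta]}\prod_l\frac{[w+\beta_l+\eta+\frac\delta2]}{[w-\beta_l-\frac\delta2]}\frac{[w+\alpha_l-\frac\delta2]}{[w-\alpha_l+\frac\delta2]}\frac{[w-\beta_l+\frac\delta2]}{[w+\beta_l-\frac\delta2]}\prod_m\frac{[w-\gamma_m+\frac\kappa2]}{[w+\gamma_m-\frac\kappa2]}.
\]
Under $w\to w+\omega$ this function is multiplied by $\e^{2\xi_\omega(\sigma+\wt\alpha-\wt\gamma)}$, so it is elliptic on $\cB$. When $\alpha_l,\beta_l,\gamma_m$ are shifted by $\omega$, the four quotients that contain them are multiplied by $\e^{\xi_\omega(2w+\eta)}$, $\e^{2\xi_\omega w}$, $\e^{-2\xi_\omega w}$ and $\e^{-2\xi_\omega w}$. The residue is therefore multiplied by $\e^{\xi_\omega\eta}$. Induction on $|\mu|$ finishes the proof.
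\end{proof}

\begin{lemma}\label{lemR}
Let $L,L'\ge2$. Suppose that $U_0,\dots,U_{n-1}$ are symmetric and satisfy \emph{(U1)} and \emph{(U2)}. Then the function
\[
R_n(\alpha,\gamma)=\sum_{0<|\mu|\le n}P_\mu(\alpha,\gamma)U_{n-|\mu|}(\alpha+\delta\mu)
\]
on $\cB$ has poles only on the hyperplanes $D$ and at
\begin{equation}\label{mixed}
\alpha_l+\gamma_m+\eta/2+i\delta\in\Omega\qquad(1\le i\le n).
\end{equation}
Moreover, $R_n-W_D(\alpha)U_{n-|\nu|}(\alpha+\delta\nu)$ is holomorphic at generic points of $D$.
\end{lemma}

\begin{proof}
Apart from \eqref{mixed}, a term can be singular only on a hyperplane where $\alpha_l-\alpha_m$ or $\alpha_l+\alpha_m$ lies in $\Z\delta+\Omega$. We work at a generic point of such a hyperplane.

\emph{Differences.} By Lemma~\ref{lemQ} and (U1) we may assume that the hyperplane is $d+j\delta=0$, where $d=\alpha_l-\alpha_m$ and $l<m$. Up to sign, the factor of $V_\mu$ that depends on $d$ is
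\[
[d+(\mu_l-\mu_m)\delta]\Big/\prod_{k=-\mu_m}^{\mu_l}[d+k\delta].
\]
So the singular terms come in pairs, indexed by $\mu+ie_l$ and $\mu+ie_m$ with $i\ge1$ and $\mu_l-\mu_m=j$. For such $\mu$ the function $P_\mu$ is regular, and $\beta_l=\beta_m$ on the hyperplane. By \eqref{coc} the two terms add up to $P_\mu$ times
\[
\sum_{k\in\{l,m\}}c_{ie_k}(\beta)X_{ie_k}(\beta;\alpha)X_{ie_k}(\beta;\bar\gamma)U_{n-|\mu|-i}(\beta+i\delta e_k).
\]
Regard $\beta$ here as independent of $\alpha$ and $\gamma$. The sum is symmetric in $\beta_l,\beta_m$, and near our point its only possible singularity is a simple pole on $\beta_l=\beta_m$. It is therefore holomorphic.

\emph{Sums.} Let the hyperplane be $a+j\delta=\omega$, where $a=\alpha_l+\alpha_m$ and $l\le m$. The relevant factor of $V_\mu$ is $[a]_{\mu_l}[a]_{\mu_m}/[a]_{\mu_l+\mu_m}$ if $l<m$, and $[a]_{\mu_l}/[a]_{2\mu_l}$ if $l=m$. In both cases it has a pole, which is simple, exactly when
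\begin{equation}\label{range}
\max(\mu_l,\mu_m)\le j<\mu_l+\mu_m .
\end{equation}
The factor $U_{n-|\mu|}(\beta)$ can have a pole only when $i=j-\mu_l-\mu_m\ge1$. In that case $\beta$ lies on $D=D(l,m,i,\omega)$. The map $\mu\mapsto\mu+\nu$ replaces $(\mu_l,\mu_m)$ by $(j-\mu_m,j-\mu_l)$, so it is a bijection from these indices onto those satisfying \eqref{range}.

For $\beta\in D$ the set $S=S(\beta,\nu)$ is invariant under $w\mapsto\omega-w$. So \eqref{qp} gives
\[
\prod_{w\in S}\frac{[w+t]}{[w-t]}=\prod_{w\in S}\frac{[w+t]}{[\omega-w-t]}=\bigl(-\epsilon_\omega\e^{\xi_\omega t}\bigr)^{|\nu|}.
\]
The quotient of $X$'s in \eqref{coc} is regular at our point. Since $L$ and $L'$ are even, its value there is
\[
\e^{|\nu|\xi_\omega(\wt\alpha-\wt\beta-\wt\gamma)}=\e^{-|\nu|\xi_\omega(\wt\beta+\sigma)}.
\]
Up to a holomorphic function, the terms $\mu$ and $\mu+\nu$ therefore add up to
\[
P_\mu\cdot\bigl(U_{n-|\mu|}(\beta)+W_D(\beta)U_{n-|\mu|-|\nu|}(\beta+\delta\nu)\bigr).
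\]
For $\mu\ne0$ this is holomorphic by (U2). For $\mu=0$ the first term is absent from $R_n$, and the second is the stated polar part.
\end{proof}

\subsection{Proof of Proposition~\ref{propU}}
We use induction on $n$. Put $E=\C/\Omega$. The multipliers in (U1) define a line bundle $\mathcal L$ on $E^L$. It is the exterior tensor power of a degree zero bundle on $E$, which is non-trivial because $n\eta\notin\Omega$. By Riemann--Roch and the K\"unneth formula,
\[
H^0(E^L,\mathcal L)=H^1(E^L,\mathcal L)=0.
\]
The vanishing of $H^0$ gives uniqueness, and hence symmetry.

For existence take $L'=2$ and $\gamma=(t,\wt\alpha+\sigma+\kappa-t)$, so that $(\alpha,\gamma)\in\cB$. By Lemma~\ref{lemQ}, the function $R_n^t(\alpha)=R_n(\alpha,\gamma)$ is a meromorphic section of $\mathcal L$ for each $t\in\C$. Let $O_t\subset E^L$ be the complement of the divisors \eqref{mixed}. These open sets cover $E^L$. By Lemma~\ref{lemR}, $R_n^t-R_n^{t'}$ is holomorphic on $O_t\cap O_{t'}$. Since $H^1=0$, there is a meromorphic section $U_n$ such that $U_n+R_n^t$ is holomorphic on $O_t$ for every $t$. By Lemma~\ref{lemR} it satisfies (U2).

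Finally, \eqref{V} gives
\begin{equation}\label{Vstab}
V_{(\mu,i,j)}(\alpha,t,\kappa-t)=\begin{cases}V_\mu(\alpha)&\text{if }i=j=0,\\0&\text{otherwise,}\end{cases}
\end{equation}
where the zero comes from the factor $[0]_{i+j}$. Also $\wt{(\alpha,t,\kappa-t)}=\wt\alpha$. By induction on $n$, the function $\alpha\mapsto U_n(\alpha,t,\kappa-t)$ therefore satisfies (U1) and (U2) for generic $t$, and (U3) follows from uniqueness. Applying (U3) to $U_n(t,\kappa-t,t',\kappa-t')$ in two ways shows that $U_n(t,\kappa-t)$ is constant. \qed

\subsection{Explicit form and dependence on the parameters}
As a function of $\alpha_1$, the section $U_n$ is determined by its residues. Thus
\begin{equation}\label{rec}
U_n(\alpha)=-\sum_a\frac{[\alpha_1-a+n\eta]}{[\alpha_1-a][n\eta]}\Bigl(\Res_{\alpha_1=a}W_D\Bigr)U_{n-|\nu|}\bigl((a,\alpha_2,\dots,\alpha_L)+\delta\nu\bigr).
\end{equation}
Here $a$ runs through the points $-\alpha_m-i\delta$ ($m\ge2$, $1\le i\le n/2$) and $(\omega_r-i\delta)/2$ ($0\le r\le3$, $1\le i\le n$), and $D$ is the corresponding hyperplane.

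For generic $\alpha_2,\dots,\alpha_L$, the first argument of $U_{n-|\nu|}$ is not one of its poles, so \eqref{rec} can be iterated. This writes $U_n$ as a finite sum of products of exponentials and theta functions. Each denominator is either $[k\eta]$ with $k\ge1$, or has an argument of the form
\begin{equation}\label{den}
\pm\alpha_l\pm\alpha_m+k\delta,\qquad \pm\alpha_l+(k\delta+\omega)/2,\qquad\text{or}\qquad (k\delta+\omega)/2,
\end{equation}
with $k\ne0$ whenever the argument is independent of $\alpha$. In particular, $U_n$ is jointly meromorphic in $\alpha$ and the parameters, and entire in $g$.

\begin{lemma}\label{lemH}
\emph{(a)} We have $A=-[\delta]H_1$.

\emph{(b)} For $\omega'\in2\Omega$, the shift $g_1\to g_1+\omega'$ multiplies $U_n$ by $\e^{n\xi_{\omega'}(g_1+\omega'/2)}$.

\emph{(c)} On the set \eqref{weak}, the coefficients of $H_n$ have no poles in the parameters alone.
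\end{lemma}

\begin{proof}
We use that $\xi_{\omega'}\omega-\xi_\omega\omega'$ lies in $2\pi\ii\Z$ for $\omega,\omega'\in\Omega$, and in $4\pi\ii\Z$ if $\omega'\in2\Omega$.

(a) We have
\begin{equation}\label{U1}
U_1(\alpha)=\frac1{2[\delta][\eta]}\sum_{r=0}^3\e^{-\xi_r(\omega_r+|g|/2+\wt\alpha)}B(\tfrac{\omega_r}2)\prod_l\frac{[\frac{\omega_r}2+\alpha_l+\eta+\frac\delta2]}{[\frac{\omega_r}2-\alpha_l-\frac\delta2]}.
\end{equation}
Indeed, the right side satisfies (U1) by \eqref{qp}, and by \eqref{Vi} its residue at $2\alpha_l+\delta=\omega_r$ is that of $-W_D$. Now insert \eqref{phys} into \eqref{Vi} and \eqref{U1}.

(b) On $D$ the elements of $S(\alpha,\nu)$ add up to $|\nu|\omega/2$. The shift therefore multiplies the residue of $W_D$ by $\e^{|\nu|\xi_{\omega'}(g_1+\omega'/2)}$. The claim follows from \eqref{rec} by induction.

(c) After \eqref{phys} is inserted into $V_{\mu(\rho)}$, the only denominators free of the variables are the $[k\delta]$. By \eqref{den}, the only poles of $U_n$ on the set \eqref{weak} are the hyperplanes $D$, and (U2) remains valid there.

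The argument $\alpha+\delta\mu$ in \eqref{H} is reached by imposing, for one pair $l<m$ after another, a relation of the form $\alpha_l+\alpha_m=j\delta$ with $j\ge0$, or $\alpha_l+\alpha_m\in\{\kappa,\kappa-\delta\}$. A relation of the first kind never puts us inside a hyperplane $D$. For special parameters, a relation of the second kind can put us inside one hyperplane $D(l,m,i,\omega)$. Near it, $U_n$ differs from a holomorphic function by a multiple of $V_\nu$. But $V_\nu$ contains the factor $[\alpha_l+\alpha_m-\kappa]_{2i}$, which vanishes for all parameters once the relation is imposed. So no pole in the parameters appears at any stage.
\end{proof}

By part (c), it suffices to prove Theorem~\ref{thmS} and the commutativity in Theorem~\ref{thmI} for nonresonant steps.

\section{Proof of main results}\label{sec3}

The key step is a transformation between sums of different dimensions, analogous to the type $A$ formula of Kajihara and Noumi \cite{KN03}. Put
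\[
Z_n(\alpha,\gamma;g)=\sum_{|\mu|\le n}P_\mu(\alpha,\gamma)U_{n-|\mu|}(\alpha+\delta\mu).
\]
Replacing $g$ by $g^\vee$ changes $\sigma$ to $-\sigma$ and $B(w)$ to $B(-\eta/2-w)$.

\begin{lemma}\label{key}
For all even $L,L'\ge0$ and all $n$, we have $Z_n(\alpha,\gamma;g)=Z_n(\gamma,\alpha;g^\vee)$ on $\cB$.
\end{lemma}

\begin{proof}
By (U3), \eqref{Xg} and \eqref{Vstab}, neither side changes when a pair $(t,\kappa-t)$ is appended to $\alpha$ or to $\gamma$. So we may assume $L,L'\ge2$.

Let $F_n$ be the difference of the two sides. Then $F_0=0$, and we argue by induction. Since $Z_n=U_n+R_n$, Lemma~\ref{lemR} shows that $F_n$ has at most simple poles, all of them on the hyperplanes \eqref{mixed}. By Lemma~\ref{lemQ} and (U1), shifting one $\alpha_l$ and one $\gamma_m$ by $\omega$ multiplies $F_n$ by $\e^{n\xi_\omega\eta}$. It is therefore enough to compute the residue at
\[
\ell:=\alpha_l+\gamma_m+\eta/2+i\delta=0 .
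\]

The singular terms of $Z_n(\alpha,\gamma;g)$ have index $ie_l+\nu$ with $\nu\ge0$. Apply \eqref{coc} with $\beta=\alpha+i\delta e_l$. At $\ell=0$ we have $\bar\gamma_m=\beta_l$ and $\alpha_l=\bar\gamma_m-i\delta$. So the quotient of $X$'s equals $X_\nu(\beta;\overline{\gamma+i\delta e_m})$, and
\[
\Res_{\ell=0}Z_n(\alpha,\gamma;g)=Z_{n-i}(\alpha+i\delta e_l,\gamma+i\delta e_m;g)\Res_{\ell=0}P_{ie_l}.
\]
By \eqref{Vi}, the last residue equals
\[
\frac{\prod_{w\in S(\alpha,ie_l)}B(w)}{[\delta]_i[(1-i)\delta]_{i-1}}\prod_{k\ne l}\frac{[\alpha_l+\alpha_k-\kappa]_i}{[\alpha_l-\alpha_k]_i}\prod_{k\ne m}\frac{[\alpha_l-\gamma_k-\eta/2]_i}{[\alpha_l+\gamma_k+\eta/2+\delta]_i}.
\]
This expression is invariant under $(\alpha,l,g)\leftrightarrow(\gamma,m,g^\vee)$. Indeed, at $\ell=0$ the map $w\mapsto-\eta/2-w$ takes $S(\alpha,ie_l)$ to $S(\gamma,ie_m)$, and the identity
\[
[\alpha_l+t]_i=(-1)^i[\gamma_m+\eta/2+\delta-t]_i
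\]
turns each of the two products over $k$ into the mirror image of the other.

Hence the residue of $F_n$ is a multiple of $F_{n-i}=0$, and $F_n$ is holomorphic on $\cB$. The entire function $t\mapsto F_n(\alpha+te_1,\gamma+te_1)$ has multipliers $\e^{n\xi_\omega\eta}$ with $n\eta\notin\Omega$, so it vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{thmS}}\label{secS}
Take $\alpha=\alpha(x,\tx)$ and $\gamma=\alpha(y,\ty)$ in Lemma~\ref{key}. Then $\wt\alpha=-N\delta-\tN\kappa$, and similarly for $\gamma$, so the condition $(\alpha,\gamma)\in\cB$ is \eqref{bal}. All terms of both sums are regular for generic values of the variables.

If the pair $(l,m)$ belongs to $x_j$, then $V_\mu$ contains $[-\delta]_{\mu_l+\mu_m}$, which vanishes unless $\mu_l+\mu_m\le1$. If the pair belongs to $\tx_k$, then $V_\mu$ contains $[a]_{\mu_l}[a]_{\mu_m}/[a]_{\mu_l+\mu_m}$ at $a=0$, which vanishes unless $\mu_l\mu_m=0$. So only the indices $\mu(\rho)$ of \eqref{H} survive.

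The function $\Phi$ is even in every variable. Let $u$ be $x_j$ or $-x_j$ and $h=\kappa$, or let $u$ be $\tx_k$ or $-\tx_k$ and $h=\delta$. The shift $u\to u+h$ multiplies $\Phi$ by
\begin{equation}\label{step}
\prod_k\frac{[w\pm y_k+\delta/2]}{[w\pm y_k-\delta/2]}\prod_k\frac{[w\pm\ty_k+\kappa/2]}{[w\pm\ty_k-\kappa/2]},\qquad w=u+\frac h2 .
\end{equation}
The midpoints $w$ of the single steps that make up $T^\rho$ form the set $S(\alpha,\mu(\rho))$. By \eqref{Xg} we get $T^\rho\Phi/\Phi=X_{\mu(\rho)}(\alpha;\bar\gamma)$, and therefore $H_n(x,\tx;g)\Phi=Z_n(\alpha,\gamma;g)\Phi$. Up to sign, $\Phi$ is symmetric under $(x,\tx)\leftrightarrow(y,\ty)$. Hence also $H_n(y,\ty;g^\vee)\Phi=Z_n(\gamma,\alpha;g^\vee)\Phi$, and Lemma~\ref{key} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thmI}}\label{secI}
We first prove commutativity for $\tN=0$, and then transfer it to the deformed operators with Theorem~\ref{thmS}.

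\smallskip
\emph{Step 1. If $\tN=0$, then $H_1$ commutes with $H(z)$.} Put
\[
v(u)=\frac{[u-\delta]}{[u]},\qquad v_0(u)=-\frac{B(u+\kappa/2)}{[2u][2u+\kappa]},\qquad f(u)=v(u)v(-u-\kappa).
\]
The function $f$ is elliptic. It has residue $C_0=[\delta][\eta]/[\kappa]$ at $0$ and residue $-C_0$ at $-\kappa$.

For $K\subset\{1,\dots,N\}$ write $\sU(x_K)=U(z;\alpha(x_K))$. Let $\rho\in\{0,\pm1\}^N$ have support $J$, let $K$ be the complement of $J$, and put $u_j=\rho_jx_j$. By \eqref{V} and (U3), the coefficient of $T^\rho$ in $H(z)$ is $z^{|J|}V_\rho\,\sU(x_K)$, where
\begin{equation}\label{Vrho}
V_\rho=\prod_{j\in J}v_0(u_j)\prod_{j\in J,\,k\in K}v(u_j\pm x_k)\prod_{\substack{j,j'\in J\\ j<j'}}v(u_j+u_{j'})v(u_j+u_{j'}+\kappa).
\end{equation}
With $t_r=(\omega_r-\kappa)/2$, formula \eqref{U1} reads
\[
U_1(x)=\sum_{r=0}^3d_r\prod_jf(x_j+t_r),\qquad d_r=\frac{\e^{-\xi_r(\omega_r+|g|/2)}B(\omega_r/2)}{2[\delta][\eta]}.
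\]

Add a particle at $t$. The coefficients of $\sU(t,x_K)$ are even elliptic functions of $t$. On the locus \eqref{phys} we have $V_\nu=0$ whenever $i\ge2$. So (U2) leaves only the following simple poles.
\begin{itemize}
\item For $k\in K$ and $u\in\{x_k,-x_k\}$, the residue at $t=u+\kappa$ is $C_0\Theta(u)$ and the residue at $t=-u-\kappa$ is $-C_0\Theta(u)$, where
\[
\Theta(u)=z^2v_0(u)v_0(-u-\kappa)\prod_{k'\in K\setminus k}f(u\pm x_{k'})\cdot\sU(x_{K\setminus k}).
\]
\item At $t=t_r$ and $t=-t_r$ the residue is $z\,\sU(x_K)$ times that of $U_1(t,x_K)$. The latter is $-C_0d_r\prod_{k\in K}f(x_k+t_r)$ at $t_r$, and its negative at $-t_r$.
\end{itemize}

Both operators are invariant under sign changes of the $x_j$. It is therefore enough to examine the coefficient of $T^\rho$ in $H_1H(z)-H(z)H_1$ for $\rho\ge0$. If some $\rho_j=2$, each product contributes at most one term, and the two terms agree by \eqref{Vrho}.

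Now let $\rho$ be the indicator vector of $J$, and put $F(t)=\prod_{j\in J}f(x_j-t)$. In either product, $H_1$ makes one of the shifts in $J$, or makes a shift in $K$ that is cancelled by $H(z)$, or acts through $U_1$. By \eqref{Vrho}, these three possibilities contribute $z^{|J|-1}V_\rho$ times the three lines of
\begin{align*}
&\sum_{j\in J}\Bigl(\sU(x_j+\kappa,x_K)\prod_{j'\in J\setminus j}f(x_{j'}-x_j-\kappa)-\sU(x_j,x_K)\prod_{j'\in J\setminus j}f(x_{j'}-x_j)\Bigr)\\
&\quad+\sum_{k\in K}\ \sum_{u\in\{x_k,-x_k\}}\Theta(u)\bigl(F(u+\kappa)-F(-u-\kappa)\bigr)\\
&\quad+z\bigl(U_1(x)-U_1(x+\kappa\rho)\bigr)\sU(x_K).
\end{align*}
After multiplication by $C_0$, these lines are the sums of the residues of $F(t)\sU(t,x_K)$ at the poles of $F$, at the poles in the first item, and at the poles in the second item. For the last line we use $f(x_j-t_r)=f(x_j+\kappa+t_r)$. Since $F(t)\sU(t,x_K)$ is elliptic in $t$, the total is zero.

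\smallskip
\emph{Step 2. If $\tN=0$, then all the $H_n$ commute.} We use a formal eigenfunction of Harish-Chandra type, as is done for type $A$ in \cite{LNS22}. Put
\begin{equation}\label{gtrig}
g=g'+\tfrac\tau2(0,0,0,0,1,1,-1,-1).
\end{equation}
Fix $\kappa,\delta,g'$ and let $\tau$ vary. With $p=\e^{\pi\ii\tau/2}$ we have
\[
[x]=\frac{\sin\pi x}{\pi}\prod_{k\ge1}\frac{(1-p^{4k}\e^{2\pi\ii x})(1-p^{4k}\e^{-2\pi\ii x})}{(1-p^{4k})^2}.
\]
Put $\zeta_j=\e^{\pi\ii x_j}$, and introduce the variables
\[
Y_0=p/\zeta_1^2,\qquad Y_j=\zeta_j/\zeta_{j+1}\quad(1\le j<N),\qquad Y_N=\zeta_N.
\]

On the locus \eqref{phys} with $\tN=0$, none of the denominators \eqref{den} vanishes identically. Every theta function in the coefficients of $H_n$ has an argument $k\cdot x+\text{const}+\omega/2$ with $k\in\{0,\pm e_j,\pm2e_j,\pm e_j\pm e_{j'}\}$. By the product formula, each non-zero function of this kind is a Laurent monomial times a convergent unit of $\C[[Y]]$. So the coefficients of $H_n$ lie in $\C[[Y]][(Y_0\cdots Y_N)^{-1}]$.

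With the choice \eqref{gtrig}, the functions $p^4v_0(\varepsilon x_j)$, $v(\varepsilon x_j+\varepsilon'x_k)$ and $f(x_j+t_r)$, for signs $\varepsilon,\varepsilon'$, are units of $\C[[Y]]$. Moreover $p^4d_r\in\C[[p]]$. Hence
\[
p^4H_1=h(T)+(\text{terms of positive degree in }Y),\qquad h(T)=a_0+\sum_j(a_jT_j+a_j'T_j^{-1}),
\]
with constants $a_j\ne0$ for $j\ge1$.

Take indeterminates $s_1,\dots,s_N$, and let $T_j$ act on series over $\C(s)$ as $s_jT_j$. Then $h(T)$ multiplies $p^a\zeta^k$ by $h(q^{k_1}s_1,\dots,q^{k_N}s_N)$, where $q=\e^{\pi\ii\kappa}$. As $q$ is not a root of unity, this multiplier differs from $h(s)$ unless $k=0$. We can therefore solve
\[
p^4H_1\psi=\mathcal E\psi,\qquad \psi\in\C(s)[[Y]],\quad \mathcal E\in h(s)+p\,\C(s)[[p]],
\]
degree by degree, with the $\zeta$-independent part of $\psi$ equal to $1$.

Let $\mathcal E_n$ be the $\zeta$-independent part of $H_n\psi$. By Step~1, $H_n\psi-\mathcal E_n\psi$ solves the same equation, and it has no $\zeta$-independent terms. If it were non-zero, its terms of lowest degree would contradict the statement about multipliers. So $H_n\psi=\mathcal E_n\psi$, and every commutator of the $H_n$ annihilates $\psi$.

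A non-zero operator $\sum_\rho b_\rho T^\rho$ with coefficients free of $s$ cannot annihilate $\psi$, because the lowest degree part of the result is that of $\sum_\rho b_\rho s^\rho$. So the commutators vanish for small $Y$. By meromorphic continuation they vanish for all $x$ and $\tau$.

\smallskip
\emph{Step 3. Commutativity for all $N,\tN$.} Write $H_mH_n-H_nH_m=\sum_\rho b_\rho T^\rho$, a sum over a finite set of $d$ shifts that does not depend on $g$. Fix generic $(x,\tx)$. Take $\tM=0$ and $M\ge d$, and choose $g_1$ so that \eqref{bal} holds. With superscripts indicating the variables, Theorem~\ref{thmS} gives
\[
H_m^xH_n^x\Phi=H_m^xH_n^y\Phi=H_n^yH_m^x\Phi=H_n^yH_m^y\Phi .
\]
By Step~2 the right side is symmetric in $m,n$. So $\sum_\rho b_\rho T^\rho\Phi=0$.

By \eqref{step}, $T^\rho\Phi/\Phi=\prod_{k=1}^Mr_\rho(y_k)$ for certain functions $r_\rho$ of one variable. For $\rho\ne\rho'$, the quotient $r_\rho/r_{\rho'}$ is a non-empty product of factors $[w\pm y+\delta/2]/[w\pm y-\delta/2]$. By nonresonance, the factors coming from one particle do not cancel completely. For generic $(x,\tx)$, factors from different particles do not cancel at all. So the $r_\rho$ are pairwise non-proportional. The $M$-th tensor powers of $d\le M$ pairwise non-proportional vectors are linearly independent. Hence all $b_\rho$ vanish at
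\[
g_1=2\eta+2(N-M)\delta+2\tN\kappa-g_2-\dots-g_8\qquad(M\ge d).
\]
These points are distinct modulo $2\Omega$.

Put $Q=\sum_jx_j^2/2\kappa+\sum_k\tx_k^2/2\delta$. The elements of $S(\alpha,\mu(\rho))$ add up to $T^\rho Q-Q$. By Lemma~\ref{lemH}(b), a shift of $g_1$ by $\omega\in2\Omega$ therefore multiplies $b_\rho$ by
\[
\exp\xi_\omega\bigl((m+n)(g_1+\omega/2)+T^\rho Q-Q\bigr).
\]
So $b_\rho$ is an entire function of $g_1$ whose zero set is $2\Omega$-periodic and infinite modulo $2\Omega$. It vanishes identically.

\smallskip
\emph{Step 4. Algebraic independence.} We follow the specialization argument of \cite{HLNR}. Grade the shifts by $\sum_a\rho_a$. The top part of $H_n$ is
\[
H_n^+=\sum_{\rho\ge0,\ |\mu(\rho)|=n}V_{\mu(\rho)}T^\rho .
\]
A polynomial relation among $H_1,\dots,H_{N+\tN}$ gives a weighted homogeneous relation among their top parts.

The $H_n^+$ are regular at $\eta=0$. There the products in \eqref{V} telescope, and we get
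\[
\sum_nz^nH_n^+=\Delta^{-1}\circ\frac{\prod_j(1-zE_j)}{\prod_k(1-z\tilde E_k)}\circ\Delta,\qquad
\Delta=\frac{\prod_{j<j'}[x_j\pm x_{j'}]\prod_{k<k'}[\tx_k\pm\tx_{k'}]}{\prod_{j,k}[x_j\pm\tx_k]},
\]
where
\[
E_j=\frac{B(x_j+\kappa/2)}{[2x_j][2x_j+\kappa]}T_j,\qquad \tilde E_k=\frac{B(\tx_k+\delta/2)}{[2\tx_k][2\tx_k+\delta]}\tilde T_k .
\]
These operators commute and are algebraically independent. The sums $\sum_k\tilde E_k^n-\sum_jE_j^n$, $1\le n\le N+\tN$, have a non-zero Vandermonde Jacobian. So $H_1^+,\dots,H_{N+\tN}^+$ are algebraically independent at $\eta=0$.

In each weighted degree, linear independence of the monomials in the $H_n^+$ is thus witnessed by a minor that is meromorphic in $(\kappa,\delta)$ and not identically zero. The couplings $g$ play no role, since they enter the coefficient of each $T^\rho$ only through a common factor. There are countably many degrees, and the theorem follows. \qed

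\subsection{Proof of Theorem~\ref{thmD}}\label{secD}
\emph{Uniqueness.} Suppose that two such series agree below order $n$. By (U2), the difference of their $n$-th coefficients is entire. It is bounded in each variable, hence constant, and by (U3) the constant does not depend on $L$. Multiplication by a scalar series removes it, and we continue inductively.

\emph{Existence.} We take limits of the elliptic functions, through nonresonant values.
\begin{itemize}
\item In the trigonometric case we use \eqref{gtrig} and let $\tau\to\ii\infty$. Then $B(w)/\Lambda\to\prod_{s\le4}[w+g_s']$, where $\Lambda$ is a constant multiple of $p^{-4}$.
\item In the rational case we keep $\tau$ and multiply the variables and steps by $t$. We put $g_s=\omega_r/2+tg_s'$ for $s=2r+1,2r+2$, take $\Lambda=\prod_{r=1}^3[\omega_r/2]^2$, and let $t\to0$.
\end{itemize}
In both cases $V_\mu/\Lambda^{|\mu|}$ and $X_\mu$ tend to their degenerate versions.

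We claim that $U_n/\Lambda^n$ converges. It suffices to check each step in the iteration of \eqref{rec}, where the first argument may now be displaced by a half period.

In the trigonometric case the fraction in \eqref{rec} converges. So does $\Lambda^{-|\nu|}\Res W_D$ when $a$ stays finite. Suppose that $a=(\omega_r-i\delta)/2$ with $r=2,3$, and use \eqref{Vi}. The exponential in $W_D$, the product of the $B$'s, and the residue of $1/[2\alpha_1+i\delta]_i$ are of order $p^{2i}$, $p^{-8i}$ and $p^{2i}$. The other factors converge. The total order is $p^{-4i}$, as required.

In the rational case the fraction in \eqref{rec} is of order $1/t$. The residue is of order $t$, because $B$ is of order $t^2$ near every half period. This proves the claim.

The convergence is locally uniform away from finitely many hyperplanes modulo $\Omega$. By the maximum principle it extends across those hyperplanes on which the functions are holomorphic. So symmetry and (U1)--(U3) pass to the limit. The limit of \eqref{rec} shows boundedness in $\alpha_1$.

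The operators $H_n/\Lambda^n$ converge, so their limits commute. Step~4 applies without change. Finally, the coupling $g_8'$ does not appear in the degenerate $B$. We may therefore choose it so that \eqref{bal} holds, whatever the surviving couplings are. The vector $g^\vee$ has the same form as $g$, with the half periods negated, and gives the same $\Lambda$. Theorem~\ref{thmS} thus passes to the limit, for two particular choices of $U(z)$. Any other choices differ from these by scalar series, which produce $C(z)$. \qed

\section{Special cases}\label{sec4}

We return to the elliptic case and assume \eqref{weak}. Setting $M=\tM=0$ in Theorem~\ref{thmS} shows that the ground state of \cite{Ata}, which is the constant function in our gauge, is a joint eigenfunction.

\begin{corollary}
If $\sigma=N\delta+\tN\kappa$, then $H_n(x,\tx;g)\,1=U_n(\emptyset;g^\vee)$ for all $n$.
\end{corollary}

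For $\tN=\tM=0$ we obtain an elliptic counterpart of Masuda's theorem \cite{Mas13}. It extends the identities of \cite{Rui09,KNS09} to all orders.

\begin{corollary}
If $\sigma=(N-M)\delta$, then $H_n(x;g)$ and $H_n(y;g^\vee)$ act in the same way on $\prod_{j,k}G_\kappa(\pm x_j\pm y_k-\delta/2)^{-1}$ for all $n$.
\end{corollary}

The case $\tN=M=0$ gives the identity of dual Cauchy type, and with it a finite-dimensional invariant space.

\begin{corollary}
Let $\tN=0$ and $\sigma=N\delta-\tM\kappa$. Then every $H_n(x;g)$ preserves the span of the functions $x\mapsto\prod_{j,k}[x_j\pm\ty_k]$, $\ty\in\C^{\tM}$. This span has dimension $\binom{N+\tM}{N}$.
\end{corollary}

\begin{proof}
For generic $\ty$, Theorem~\ref{thmS} writes $H_n(x;g)\Phi$ as a linear combination of the same functions at shifted values of $\ty$. The span is the $N$-th symmetric power of the $(\tM+1)$-dimensional space of even theta functions spanned by the products $\prod_k[u\pm\ty_k]$.
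\end{proof}

\section{Final remarks}\label{sec5}

Algebraic independence is proved here only for generic steps, as in type $A$ \cite{HLNR}. We have not determined the exceptional set. In the degenerate cases the series $C(z)$ depends on the normalization of $U(z)$, and we have not evaluated it. Its first coefficient corresponds to the explicit eigenvalue in \cite[Theorem~1.1]{Ata}.

The constant $U_1(\emptyset)$ in \eqref{U1} has the form of the elliptic genus of one E-string. We expect that $U_n(\emptyset)$ is the $n$-string genus of \cite{KKLPV}, up to normalization, but we have not proved this. It is also natural to ask whether a third kind of particle, with step $\eta$, can be added to \eqref{H} without destroying commutativity.

\end{document}
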